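\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}
\newcommand{\ul}{\underline{u}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Limits of Persuasion Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A persuasion platform chooses what a sender learns about a user before the sender tries to persuade that user to buy. When the product has two quality levels, the platform's problem is known to be equivalent to market segmentation. We solve it in the standard linear model of persuasion, where quality has an arbitrary distribution and users have private thresholds. We show that every outcome decomposes into \emph{ladders}, which are uniform distributions rounded up to a set of user types, and we use this to characterize all feasible payoffs. With finitely many qualities, a linear program of polynomial size approximates the entire feasible set. This gives a fully polynomial-time approximation scheme for the user-optimal policy. We then prove two matching limits. The exact problem is NP-hard, and once users have three actions there is no approximation scheme at all, unless $\mathrm{P}=\mathrm{NP}$.
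\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Persuasion platforms} A seller who knows her customers can tailor what she tells them about her product. Much of this knowledge is held by platforms, which can pass on as much of it as they like. \citet{AMT} asked what a platform that acts for its users should disclose. In their two-stage model the platform informs a sender about the user's type, and the sender then persuades the user. For a product with two quality levels they showed that the problem is one of market segmentation. The theorem of \citet{BBM} then applies, and users can be given all of the efficient surplus beyond what the sender earns without data.

This answer rests on two features of the binary model. The sender chooses a single number, the probability of recommending a bad product, and this number transfers surplus at a fixed rate, as a price does. \citet{AMT} extend their reduction to settings in which these features persist. They leave the general two-stage problem open, and single out the case of more than two actions.

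Both features generally fail in the standard model of persuasion with heterogeneous receivers \citep{KMZL}. There, quality is a real number, and a user buys if expected quality reaches his private threshold. The sender designs a whole rating system, different users care about different parts of it, and surplus is not transferable.

\paragraph{Linear persuasion platforms} We show that this model has its own family of extremal segments. Take a cutoff quality $c$ and a set of thresholds above it, and give each threshold a mass equal to its distance from the previous one. We call this segment a \emph{ladder}. A sender who faces a ladder is indifferent among all rating systems that do not pool across $c$ and whose ratings above $c$ fall on the rungs. Our first theorem says that every outcome of every platform policy can be reproduced by ladders, apart from users who buy regardless of the rating.

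There are exponentially many ladders, and each supports a continuum of rating systems. However, a ladder can be built one rung at a time, so a segmentation can be written as a network flow. A suitable rounding makes the network small while keeping the sender's incentives exact.

\paragraph{Our contribution} We obtain four main results.
\begin{enumerate}
\item For every quality distribution, we characterize the segments to which a given experiment is a best response, and hence all feasible payoffs (Theorem~\ref{thm:ladder}).
\item With finitely many qualities, one linear program of polynomial size approximates every feasible payoff profile. It preserves the sender's payoff exactly and the gain of each user type up to a factor of $1-\epsilon$ (Theorem~\ref{thm:flow}).
\item It is NP-hard to decide whether users can obtain the efficient surplus minus the sender's no-data payoff (Theorem~\ref{thm:exact}). So the binary solution does not extend, and no efficiently computable formula replaces it unless $\mathrm{P}=\mathrm{NP}$.
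\item If a user may buy zero, one or two units, the platform's optimum is NP-hard to approximate within some constant factor (Theorem~\ref{thm:three}). This holds although the sender's own problem remains a small linear program, and it gives a negative computational answer to the question about more than two actions.
\end{enumerate}

\paragraph{Paper structure} Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:linear} presents the model, the ladder decomposition, the algorithm, and an example with a policy in closed form. Section~\ref{sec:hard} proves the two hardness results, and Section~\ref{sec:discussion} concludes. The appendix contains the proofs of the lemmas and of Proposition~\ref{prop:ties}.

\section{Related Work}
\label{sec:related}

We build on Bayesian persuasion \citep{KG11}, and on its linear version with a privately informed receiver \citep{KMZL,Kolotilin}. We use the representation of experiments by convex functions \citep{GK16,KMZL} and the price functions of \citet{DM}. \citet{KMS} and \citet{ABSY} describe the extreme points of the sender's feasible set, and \citet{CS} ask which changes in her payoffs make her disclose more. These papers take the sender's knowledge of the receiver as given. In ours it is designed by a third party. \citet{HIO} study the welfare effects of personal data in a different model, based on selective disclosure.

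The idea of splitting a population into segments that leave the seller indifferent is due to \citet{BBM}. With two qualities, our ladders become their extremal markets under the reduction of \citet{AMT}. Later work treats sellers with several products \citep{HS,BHW} and buyers with budgets or deadlines \citep{KM}.

The closest work in method is that of \citet{DLTZ}. They study price discrimination by a seller with a private cost, generalize extremal markets to that setting, and aggregate them in a flow network. Our algorithm has the same outline. The difference is that our sender chooses an experiment rather than a price. A path must then also record the users' utilities, which vary continuously. Their problem is solvable exactly in polynomial time, whereas ours turns out to be NP-hard.

With unrestricted utilities, even the sender's problem against heterogeneous receivers is hard \citep{DX,CCMG}. Our hardness results are of a different kind, since the sender's problem is easy in every segment.

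\section{Linear Persuasion Platforms}
\label{sec:linear}

\subsection{The Model}

The quality $\omega$ of the product has a prior $\mu$ with compact support $\Omega\subset\R$ and mean $m_0$. There are $n$ user types. Type $i$ has a \emph{threshold} $\theta_i$ and a \emph{stake} $w_i>0$, where
\[
\min\Omega<\theta_1\le\dots\le\theta_n<\max\Omega .
\]
The type is drawn from a distribution $x^*$ with full support, independently of $\omega$. If the user buys, the sender gets $1$ and the user gets $w_i(\omega-\theta_i)$. Otherwise both get $0$. The binary model of \citet{AMT} corresponds to $\Omega=\{0,1\}$ and $w_i=1/\theta_i$. The game proceeds as follows.
\begin{enumerate}
\item The platform commits to a signal about the user's type, with finitely many realizations.
\item For each realization, the sender commits to an arbitrary experiment about $\omega$.
\item The user sees the experiment and its result, forms the posterior mean $m$ of $\omega$, and buys if and only if $m\ge\theta_i$.
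\end{enumerate}

A \emph{segment} is a vector $x\in\R^n_+$ of masses, which we do not normalize. A platform policy is a decomposition $x^*=\sum_k x^k$ into segments, one for each signal realization.

We identify an experiment with the distribution $H$ of $m$, and write
\[
u_H(t)=\E_H[(m-t)^+],\qquad \ul(t)=(m_0-t)^+,\qquad \ub(t)=\E_\mu[(\omega-t)^+].
\]
The functions $u_H$ are exactly the convex functions on $\R$ that lie between $\ul$ and $\ub$, and $H$ is the second derivative of $u_H$ \citep{GK16,KMZL}. A user of type $i$ gets $w_iu_H(\theta_i)$. In segment $x$ the sender gets
\[
U_S(H;x)=\int F_x\,dH,\qquad\text{where}\quad F_x(m)=\sum_{i:\,\theta_i\le m}x_i .
\]
Let $V(x)=\max_H U_S(H;x)$, and call a maximizer a \emph{best response} to $x$.

An \emph{outcome} is a policy $(x^k)$ together with best responses $(H^k)$. Its \emph{profile} is the vector $(U_S,G_1,\dots,G_n)$, where
\[
U_S=\sum_k V(x^k),\qquad G_i=\sum_k x^k_i\,w_i\big(u_{H^k}(\theta_i)-\ul(\theta_i)\big).
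\]
Thus $G_i\ge0$ is the gain of type $i$ from the information he receives. The platform's utility is the users' average utility, $U_P=\sum_iG_i+\sum_ix_i^*w_i\ul(\theta_i)$. We denote the set of all profiles by $\mathcal F$. The definition lets the platform select among best responses, and Proposition~\ref{prop:ties} shows that this is harmless when $\Omega$ is finite.

A \emph{price function} for $x$ is a function
\begin{equation}
\label{eq:price}
p(m)=\beta+\sum_{c\in C}\nu_c\,(m-c)^+,\qquad \beta\ge0,\quad \nu_c>0,\quad C\subseteq\Omega\text{ finite},
\end{equation}
such that $p\ge F_x$ on $[\min\Omega,\max\Omega]$. The points of this interval at which $p=F_x$ are its \emph{contact points}. Every experiment satisfies
\begin{equation}
\label{eq:slack}
U_S(H;x)\le\int p\,dH=\beta+\sum_{c\in C}\nu_cu_H(c)\le\int p\,d\mu .
\end{equation}
Equality holds throughout if and only if $H$ is concentrated on the contact points and $u_H(c)=\ub(c)$ for all $c\in C$. We call $p$ \emph{tight} if $\int p\,d\mu=V(x)$. The following lemma is a version of the duality of \citet{DM}.

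\begin{lemma}
\label{lem:dual}
Every segment has a tight price function.
\end{lemma}

\subsection{Ladder Segmentation}

\begin{definition}
Let $c\in\Omega$, and let $T=\{i_1,\dots,i_k\}$ be a set of types whose thresholds $t_j=\theta_{i_j}$ satisfy $c=t_0<t_1<\dots<t_k$. The \emph{ladder} $x^{c,T}$ is the segment that gives mass $t_j-t_{j-1}$ to type $i_j$ and mass zero to all other types. Its \emph{rungs} are $t_1,\dots,t_k$. An experiment $H$ \emph{fits} the ladder if $u_H(c)=\ub(c)$ and all the mass of $H$ above $c$ lies on the rungs.
\end{definition}

The condition $u_H(c)=\ub(c)$ says that qualities above $c$ are never pooled with qualities below $c$. For example, let $\mu$ be uniform on $[0,1]$, let $c=0$, and take rungs $\frac14,\frac12,\frac34$. Disclosing nothing fits this ladder, and so does disclosing whether $\omega\ge\frac12$. Both give the sender $\frac12$, but only the second is of any use to the middle type.

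\begin{theorem}
\label{thm:ladder}
An experiment $H$ is a best response to a segment $x$ if and only if $x$ is a nonnegative combination of
\begin{enumerate}
\item ladders that $H$ fits, and
\item unit vectors $e_i$ of types who buy with probability one under $H$.
\end{enumerate}
Moreover, if $H$ fits $x^{c,T}$, then $U_S(H;x^{c,T})=\ub(c)$.
\end{theorem}

\begin{proof}
The function $(m-c)^+$ is a price function for $x^{c,T}$. All rungs, and all qualities up to $c$, are contact points. By \eqref{eq:slack}, a fitting experiment is a best response and yields $\ub(c)$. Clearly $H$ is a best response to $e_i$ if type $i$ always buys. The segments to which $H$ is a best response form a convex cone, which proves the ``if'' part.

Conversely, let $H$ be a best response to $x$, and let $p$ be a tight price function as in \eqref{eq:price}. Put $A_i=x_1+\dots+x_i$ and $A_0=0$. Since $p(\theta_i)\ge F_x(\theta_i)\ge A_i$, the numbers
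\[
\pi_i=\frac{x_i}{p(\theta_i)-A_{i-1}}\qquad(\pi_i=0\text{ if }x_i=0)
\]
lie in $[0,1]$. Let $R$ be a random set that contains each type $i$ independently with probability $\pi_i$. Define a random segment recursively by
\[
\tilde x_i=\mathbf 1\{i\in R\}\Big(p(\theta_i)-\sum_{j<i}\tilde x_j\Big).
\]
The sum is independent of the event $i\in R$. By induction, $\E[\tilde x_i]=\pi_i(p(\theta_i)-A_{i-1})=x_i$. It therefore suffices to decompose each realization of $\tilde x$ that has positive probability.

The first element $i$ of $R$ receives mass $p(\theta_i)$. Each later element receives the increase in $p$ since the previous element. Substituting \eqref{eq:price} gives
\[
\tilde x=\beta\,e_{\min R}+\sum_{c\in C}\nu_c\,x^{c,R_c}.
\]
Here $R_c$ contains, for each threshold above $c$ that occurs in $R$, the first type in $R$ with that threshold. A term whose set is empty is zero.

It remains to check that $H$ fits these ladders, and that type $\min R$ always buys if $\beta>0$. By \eqref{eq:slack}, $u_H(c)=\ub(c)$ for $c\in C$, and $H$ is concentrated on contact points. Let $m$ be a contact point with $p(m)>0$, and let $i$ be the last type with $\theta_i\le m$ and $x_i>0$. Then
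\[
A_i=F_x(m)=p(m)\ge p(\theta_i)\ge A_i .
\]
Hence $\pi_i=1$, so $i\in R$, and also $p(\theta_i)=p(m)$.

If $m>c$ for some $c\in C$, then $p(m)>0$ and $p$ is strictly increasing just below $m$. So $\theta_i=m$, and $m$ is a rung of $x^{c,R_c}$. Thus $H$ fits this ladder. If $\beta>0$, the argument applies to every contact point $m$ and gives $\theta_{\min R}\le m$. Thus type $\min R$ always buys.
\end{proof}

Splitting a segment while keeping its experiment changes no payoff. A type who always buys has $\theta_i\le m_0$ and gains nothing. Conversely, a type with $\theta_i\le m_0$ always buys if the platform reveals him. We obtain the following characterization.

\begin{corollary}
\label{cor:feasible}
The set $\mathcal F$ consists exactly of the profiles
\[
U_S=\sum_k\lambda_k\ub(c_k)+\sum_iz_i,\qquad
G_i=\sum_k\lambda_k\,x_i^{c_k,T_k}\,w_i\big(u_{H^k}(\theta_i)-\ul(\theta_i)\big),
\]
where $\lambda_k\ge0$, each $H^k$ fits $x^{c_k,T_k}$, the vector $z\ge0$ is supported on $\{i:\theta_i\le m_0\}$, and $\sum_k\lambda_kx^{c_k,T_k}+z=x^*$.
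\end{corollary}

When $\Omega=\{0,1\}$, every ladder has $c=0$ and satisfies $F_x(\theta_i)=\theta_i$ on its rungs. The reduction of \citet{AMT} gives type $i$ the valuation $m_0/\theta_i$. Valuation times demand is then constant on the rungs, so ladders are the equal-revenue markets of \citet{BBM}.

\begin{proposition}
\label{prop:ties}
If $\Omega$ is finite, then every profile in $\mathcal F$ is a limit of profiles of policies under which all best responses of the sender give the same profile.
\end{proposition}

\subsection{Optimal Platform Policy: From Ladders to Flows}

In this section $\Omega$ is finite and all data are rational numbers written in binary.

\begin{theorem}
\label{thm:flow}
Given a rational $\epsilon\in(0,1)$, one can construct, in time polynomial in the input size and $1/\epsilon$, a linear program whose feasible set maps linearly onto a set $\mathcal F_\epsilon\subseteq\mathcal F$ with the following property. For every $(U_S,G)\in\mathcal F$ there is $(U_S,G')\in\mathcal F_\epsilon$ such that
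\[
(1-\epsilon)G_i\le G_i'\le G_i\qquad\text{for all }i .
\]
Every rational feasible solution can be converted in polynomial time into an outcome with the corresponding profile.
\end{theorem}

The sender's incentives are not relaxed: she plays an exact best response in every segment. The proof uses two lemmas. The first shows that the utilities a ladder can deliver are described by local conditions. Let $\mathcal P(c,T)$ be the set of vectors $(u_H(t_1),\dots,u_H(t_k))$ over all $H$ that fit $x^{c,T}$. The set may be empty.

\begin{lemma}
\label{lem:local}
Put $y_0=\ub(c)$ and $s_j=(y_j-y_{j-1})/(t_j-t_{j-1})$. Then $(y_1,\dots,y_k)\in\mathcal P(c,T)$ if and only if
\begin{enumerate}
\item $y_k=0$ and $-\mu([c,\infty))\le s_1\le\dots\le s_k\le0$, and
\item for each $j$, the chord from $(t_{j-1},y_{j-1})$ to $(t_j,y_j)$ lies weakly below $\ub$.
\end{enumerate}
\end{lemma}

Since $\ub$ is piecewise linear, $\mathcal P(c,T)$ is a polytope. Rounding its coordinates directly could violate the slope conditions. The second lemma rounds supporting lines instead, which preserves them.

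\begin{lemma}
\label{lem:round}
In time polynomial in the input size and $1/\epsilon$, one can compute finite sets $Y_1,\dots,Y_n\subset\mathbb Q$ with the following property. For every ladder and every vertex $y$ of $\mathcal P(c,T)$ there is $y'\in\mathcal P(c,T)$ such that, for all $j$, we have $y'_j\in Y_{i_j}$ and
\[
(1-\epsilon)\big(y_j-\ul(t_j)\big)\le y_j'-\ul(t_j)\le y_j-\ul(t_j).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flow}}]
A \emph{base point} is a point $(c,\ub(c))$ with $c\in\Omega$. A \emph{type point} is a pair $(i,y)$ with $y\in Y_i$, located at $(\theta_i,y)$. A \emph{link} is a chord from a base point or type point to a type point strictly to its right, which has nonpositive slope and lies weakly below $\ub$. If it starts at the base point of $c$, we also require its slope to be at least $-\mu([c,\infty))$.

Form a directed graph whose nodes are the links. There is an arc from $e$ to $e'$ if $e'$ starts at the type point where $e$ ends and has a weakly larger slope. Add a source with arcs to all links that start at a base point, and a sink with arcs from all links that end at height $0$. The graph is acyclic and has polynomial size. By Lemma~\ref{lem:local}, its source--sink paths are exactly the triples $(c,T,y)$ with $y\in\mathcal P(c,T)$ and $y_j\in Y_{i_j}$ for all $j$.

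The variables of the program are a nonnegative source--sink flow and a vector $z\ge0$ supported on $\{i:\theta_i\le m_0\}$. For a link $e$, let $f_e$ be the flow through it, $|e|$ its horizontal length, and $y_e$ its final height. Let $E_i$ be the set of links that end at a point of type $i$. Besides flow conservation, we require
\[
\sum_{e\in E_i}|e|f_e+z_i=x_i^*\qquad\text{for all }i .
\]
We map a solution to the profile
\[
U_S=\sum_{c\in\Omega}\ \sum_{e\text{ starts at base point }c}\ub(c)f_e+\sum_iz_i,\qquad
G_i=w_i\sum_{e\in E_i}|e|f_e\big(y_e-\ul(\theta_i)\big).
\]

A flow decomposes in polynomial time into polynomially many paths. Taking the path weights as the $\lambda_k$ in Corollary~\ref{cor:feasible} gives an outcome with this profile. Its experiments are constructed in the proof of Lemma~\ref{lem:local}. They have finite support, so a joint distribution of quality and signal is found by linear programming. Hence $\mathcal F_\epsilon\subseteq\mathcal F$.

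Conversely, represent a profile in $\mathcal F$ as in Corollary~\ref{cor:feasible}. Write each utility vector as a convex combination of vertices of its polytope, and split the ladder in the same proportions. This does not change the profile. Now round each vertex by Lemma~\ref{lem:round}. The ladders and their weights stay the same, so $U_S$ is unchanged, and each $G_i$ is multiplied by a factor in $[1-\epsilon,1]$. The rounded triples are paths, and their weighted sum is a feasible flow.
\end{proof}

\begin{corollary}
\label{cor:fptas}
There is a fully polynomial-time approximation scheme for maximizing $U_P$. The same holds for every nonnegative weighted sum of $U_S,G_1,\dots,G_n$, and for the fairness objective $\min_iG_i/x^*_i$. In each case one may also impose upper and lower bounds on $U_S$.
\end{corollary}

\subsection{An Example: Decreasing Threshold Density}

When every point of an interval is a rung, a ladder becomes a uniform distribution. In this section only, we allow a continuum of thresholds and of platform signals. Let $\Omega\subseteq[0,1]$, let all stakes be $1$, and let the threshold have a nonincreasing density $f$ on $[0,1]$. The distribution function of thresholds is concave, so without data it is optimal for the sender to disclose nothing.

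\begin{proposition}
\label{prop:half}
There is a platform policy, independent of $\mu$, with best responses under which the sender gets exactly her no-data payoff and users get at least half of their full-information utility. The constant $\frac12$ cannot be improved, even by policies that depend on $\mu$.
\end{proposition}

\begin{proof}
We use Khinchine's representation of a monotone density. The platform draws $h$ uniformly from $(0,f(\theta))$ and announces $b=\sup\{t:f(t)>h\}$. Given $b$, the threshold is uniform on $[0,b]$. Disclosing nothing is optimal in every segment, so the sender gets her no-data payoff.

If $b\le m_0$, let her disclose nothing. Users get $m_0-b/2\ge m_0/2$, and full information gives at most $m_0$. If $b>m_0$, let her pool the top quantiles of $\mu$ into one signal with mean $b$ and reveal all other qualities. If $b\ge\max\Omega$, she reveals everything. All posterior means are at most $b$, so she earns $m_0/b$, which is optimal. Outside the pool users are fully informed. Conditional on the pool they get $b/2$, and full information gives at most $\E[\omega\mid\text{pool}]=b$.

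For tightness, let $\Omega=\{0,1\}$ and let thresholds be uniform on $[0,a]$, where $0<m_0\le a<1$. Consider any segment and best response. If $m>a$ with positive probability, then almost all users in the segment always buy. Otherwise the sender would gain by pooling these signals with a small mass of signals after which some users refuse. Type $\theta$ then gets $m_0-\theta\le m_0(1-\theta/a)$. If instead $m\le a$ always, then $(m-\theta)^+\le m(1-\theta/a)$ gives the same bound. So $U_P\le m_0/2$, whereas full information gives $m_0(1-a/2)$. Now let $a\to0$.
\end{proof}

\section{The Limits of Tractability}
\label{sec:hard}

Rescaling $x^*$ or $\mu$ multiplies all payoffs by a constant, so we use unnormalized weights when convenient.

\subsection{Exact Optimization}

The sum $U_P+U_S$ is at most the efficient surplus. Also $U_S\ge V(x^*)$, because the sender can ignore the platform's signal. Hence
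\begin{equation}
\label{eq:bound}
U_P\le\sum_ix_i^*\,\E_\mu\big[(1+w_i(\omega-\theta_i))^+\big]-V(x^*).
\end{equation}
The right-hand side can be computed in polynomial time. It is the value attained by the policy of \citet{AMT} in their binary model.

\begin{theorem}
\label{thm:exact}
It is NP-hard to decide whether some outcome attains equality in \eqref{eq:bound}. In particular, it is NP-hard to compute the optimal value of $U_P$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Product Partition}, which is NP-complete \citep{NBCK}. The input consists of integers $a_1,\dots,a_k\ge2$, and we may assume that their product is a square $A^2$. The question is whether $a_J:=\prod_{l\in J}a_l$ equals $A$ for some $J\subseteq[k]$.

\emph{The instance.} Let $d=2k+1$ and $\Omega=\{0,1,\dots,d\}$, with weights
\[
\mu_0=4d^2,\qquad\mu_1=2-1/A,\qquad\mu_2=\dots=\mu_{d-1}=2,\qquad\mu_d=1 .
\]
There are \emph{main} types with thresholds $j-\frac12$ for $j\in[d]$, and \emph{extra} types with thresholds $\tau_l=2l+1-\frac1{1+a_l}$ for $l\in[k]$. A type with threshold $\theta$ has stake $1/(\theta-\lfloor\theta\rfloor)$. The joint surplus from a sale is then a positive multiple of $\omega-\lfloor\theta\rfloor$. So an outcome is efficient exactly when users always buy if $\omega>\lfloor\theta\rfloor$ and never buy if $\omega<\lfloor\theta\rfloor$.

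Let $x^J$ be the ladder with cutoff $0$ that contains all main types and the extra types in $J$. Put $x^*=\frac12(x^\emptyset+x^{[k]})$. Since $x^J$ is affine in the indicator vector of $J$, we have $x^*=\frac12(x^J+x^{[k]\setminus J})$ for every $J$.

Let $Z=\sum_jj\mu_j\le2d^2$. Let $H^\circ$ pool all positive qualities with enough of quality $0$ to obtain the mean $\frac12$, and reveal the rest of quality $0$. It fits every $x^J$, so $V(x^*)=Z$. In any segment $x$ it earns $Z\,s(x)$, where $s(x)=2F_x(\frac12)$.

\emph{Block experiments.} Given $J$, put $\rho_j=1/a_l$ if $j=2l+1$ with $l\in J$, and $\rho_j=1$ otherwise. Consider an experiment whose $j$th signal, for $j\in[d]$, pools mass $r_j$ of quality $j$ with mass $\rho_jr_j$ of quality $j-1$. The rest of quality $0$ is revealed. The mean of signal $j$ is the highest rung of $x^J$ in $(j-1,j)$. The masses must satisfy $r_d=1$ and $r_j+\rho_{j+1}r_{j+1}=\mu_j$ for $1\le j<d$. This gives $r_{2l}=2-\rho_{2l+1}r_{2l+1}$, then $r_{2l-1}=\rho_{2l+1}r_{2l+1}$ for $l\ge2$, and finally
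\[
r_1=1/a_J-1/A .
\]
So this experiment exists if and only if $a_J\le A$. In that case it fits $x^J$ and is efficient for all types in $x^J$.

If $a_J=A$ for some $J$, use the segments $\frac12x^J$ and $\frac12x^{[k]\setminus J}$ with their block experiments. The outcome is efficient and the sender gets $Z$, so equality holds in \eqref{eq:bound}.

\emph{The converse.} Suppose that an outcome attains equality. It is efficient and gives the sender $Z$, so $H^\circ$ is a best response in every segment. Fix a nonzero segment $x$, and write $s=s(x)$.

We claim that $F_x(t)\le st$ at every threshold $t$. Otherwise, remove a small mass $\eta$ of quality $d$ from the pool of $H^\circ$, together with its share of quality $0$, and dilute it to the mean $t$ instead. This gains $\eta d\,(F_x(t)/t-s)>0$, a contradiction. It follows that $s>0$ and that $m\mapsto sm$ is a tight price function for $x$.

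The numbers $s(x)$ sum to $1$ over the segments, and $F_{x^*}(t)=t$ at every main threshold $t$. Hence $F_x(t)=st$ at every main threshold, in every segment. In particular, every segment contains all main types. Let $J(x)$ be its set of extra types. The mass of extra type $l$ in $x$ is at most $s\,(\tau_l-2l-\frac12)$, and its total mass is $\frac12(\tau_l-2l-\frac12)$. Therefore
\begin{equation}
\label{eq:half}
\sum_{x:\ l\in J(x)}s(x)\ge\tfrac12\qquad\text{for every }l .
\end{equation}

By \eqref{eq:slack}, every posterior mean in segment $x$ is $0$ or the threshold of a type in $x$. Efficiency for the main types implies that a signal with mean in $(j-1,j)$ is sent only at qualities $j-1$ and $j$. If $l\in J(x)$, the mean $2l+\frac12$ is not used, because extra type $l$ must buy at quality $2l+1$. So the experiment is the block experiment of $J(x)$, and $a_{J(x)}\le A$. Together with \eqref{eq:half}, this yields
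\[
\log A\ge\sum_xs(x)\log a_{J(x)}\ge\tfrac12\sum_l\log a_l=\log A .
\]
Hence $a_{J(x)}=A$ in every segment.
\end{proof}

\subsection{Beyond Two Actions}

We now let the user buy $a\in\{0,1,2\}$ units, and let the sender's utility be $a$. Type $i$ has thresholds $\theta_i^1<\theta_i^2$ and stakes $w_i^1,w_i^2>0$. His utility is
\[
\sum_{l\le a}w_i^l(\omega-\theta_i^l),
\]
so he buys unit $l$ if and only if $m\ge\theta_i^l$. Thresholds may now be arbitrary rationals, and $\Omega$ is finite.

The sender still maximizes $\int F_x\,dH$, where $F_x(m)=\sum_ix_i\,|\{l:\theta^l_i\le m\}|$. Her problem is the same linear program as before, and \eqref{eq:slack} still holds. The only change is that the platform cannot send the two thresholds of a user to different segments.

\begin{theorem}
\label{thm:three}
There is a constant $\epsilon_0>0$ such that, with three actions, it is NP-hard to approximate the optimal value of $U_P$ within a factor of $1-\epsilon_0$. This holds for every rule by which the sender selects among her best responses.
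\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}

The idea is to make the sender's best response compare the masses of different types, and to reward users when the comparisons succeed.

\begin{definition}
A \emph{test system} consists of types with ranks in $\{0,\dots,n\}$ and a list of tests, with each type appearing in at most two tests. A \emph{test} is a sequence of nonempty groups of types $B_0,\dots,B_k$, where $k\ge1$, with coefficients $\gamma_0,\dots,\gamma_k\in\{1,\frac17\}$ and positive integer weights $W_1,\dots,W_k$. We require that:
\begin{enumerate}
\item all types in a group have the same rank, and ranks strictly decrease from $B_0$ to $B_k$;
\item the rank of $B_0$ exceeds the rank of every type in an earlier test.
\end{enumerate}
For $\xi\in\R^n_+$, the \emph{readings} of the test are $X_j=\gamma_j\sum_{i\in B_j}\xi_i$.
\end{definition}

\begin{lemma}
\label{lem:tests}
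Given a test system and a rational $\eta\in(0,1)$, one can compute in polynomial time a prior, thresholds, stakes and a number $\kappa>0$ with the following property. Let $\|\xi\|_1=1$, and let $x_i=\kappa^{-\rk(i)}\xi_i$. Under every best response to $x$, the users in $x$ get total utility
\[
\sum_{\text{tests}}\ \sum_{j=1}^kW_j\,r_j\,X_{j-1}
\]
plus a term in $[0,\eta]$. In each test, the numbers $r_j\in[0,1+\eta]$ satisfy:
\begin{enumerate}
\item[(a)] if $X_0\ge\eta$ and $X_l\ge X_0$ for all $l$, then $r_j\ge1$ for all $j$;
\item[(b)] if $X_j\le X_0-\eta$, then $r_j\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:three}}]
It is NP-hard to approximate the independence number of a cubic graph within some constant factor \citep{AK}. Given a cubic graph, replace each vertex by two adjacent twins, and join all twins of adjacent vertices. The new graph is $7$-regular and has the same independence number $\alpha$. It has two disjoint maximum independent sets $I_1$ and $I_2$. If it has $N$ vertices, then $\alpha\ge N/8$. All constants in the $O(\cdot)$ terms below are absolute.

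\emph{The instance.} There are types $y_v$ and $b_v$ for each vertex $v$, a type $b_e$ for each edge $e$, and types $z_{ev}$ and $h_{ev}$ for each incident pair $(e,v)$. The $z$-types have rank $0$. All other types have distinct positive ranks, with the $b$-types highest. We use the name of a type also for its coordinate in $\xi$, and write $Z_e=z_{eu}+z_{ev}$ for $e=uv$. There are three kinds of tests.
\begin{itemize}
\item The \emph{selection test} of $v$ has readings $X_0=y_v$ and $X_1=\frac17\sum_{e\ni v}z_{ev}$, and weight $W_1=1$.
\item The \emph{balance test} of $v$ has the nine readings $b_v$, $y_v$ and $h_{ev}$ for $e\ni v$.
\item The \emph{balance test} of $e=uv$ has the four readings $b_e$, $h_{eu}$, $h_{ev}$ and $Z_e$.
\end{itemize}
Within a test, groups are listed by decreasing rank. Balance tests have weights $W_j=21(2^{k-j+2}-2)$. Thus $W_j/2-W_{j+1}=21$, with $W_{k+1}=0$. Ordering the tests by the rank of their first group gives a test system.

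Apply Lemma~\ref{lem:tests}, and describe segments by their vectors $\xi$. The aggregate $\xi^*$ equals $\frac12$ on the $z$-types and $1$ on all other types. Define the linear function
\[
\Lambda(\xi)=\sum_{\text{balance tests}}\ \sum_jW_j\,\frac{X_0+X_j}2 .
\]
All balance readings of $\xi^*$ equal $1$, so $\Lambda(\xi^*)=KN$ for an absolute constant $K$. We show that, when $\eta$ is a small enough constant multiple of $N^{-2}$, the optimal value satisfies
\begin{equation}
\label{eq:opt}
KN+\alpha\le\mathrm{OPT}\le KN+\alpha+\tfrac12 .
\end{equation}
Since $\alpha\ge N/8$, this proves the theorem.

\emph{Lower bound.} Use two segments, each containing half of every type other than the $z$-types. For each edge $e=uv$, put all of $z_{eu}$ in one segment and all of $z_{ev}$ in the other. Do this so that $z_{ev}$ is in segment $l$ whenever $v\in I_l$, which is possible because $I_1$ and $I_2$ are disjoint and independent. In segment $l$, all readings equal $\frac12$ in every balance test, and in the selection test of every $v\in I_l$. After normalization these readings exceed $\eta$. By part (a) of the lemma, users get at least $KN+\alpha$ in total.

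\emph{Upper bound.} Fix a segment with $\|\xi\|_1=1$. In a balance test, put $D_j=|X_j-X_0|$. If $X_j\le X_0-\eta$, then $r_jX_{j-1}\le\eta$. Otherwise $r_jX_{j-1}\le X_0+D_{j-1}+\eta$ and $X_0\le\min\{X_0,X_j\}+\eta$. In both cases,
\[
r_jX_{j-1}\le\frac{X_0+X_j}2-\frac{D_j}2+D_{j-1}+2\eta .
\]
Let $\Delta$ be the sum of all the $D_j$ over all balance tests. By the choice of weights, the balance tests contribute at most
\begin{equation}
\label{eq:balance}
\Lambda(\xi)-21\Delta+O(N\eta).
\end{equation}
Put $\Gamma=\sum_{(e,v)}|Z_e-y_v|$, where the sum is over incident pairs. The triangle inequality along $Z_e,b_e,h_{ev},b_v,y_v$ gives $\Gamma\le7\Delta$.

Write $y(S)=\sum_{v\in S}y_v$, and let $P=\{v:\sum_{e\ni v}z_{ev}>7y_v-7\eta\}$. By part (b), the selection tests contribute at most $y(P)+O(N\eta)$. For an edge $e=uv$ we have $Z_e=(Z_e-z_{eu})+(Z_e-z_{ev})$, and both terms are nonnegative. Hence
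\[
\sum_{e\subseteq P}Z_e\le\sum_{v\in P}\sum_{e\ni v}(Z_e-z_{ev})\le\sum_{v\in P}\Big(\sum_{e\ni v}(Z_e-y_v)+7\eta\Big)\le\Gamma+7N\eta .
\]
Delete one endpoint of every edge inside $P$. Since $y_v\le Z_e+|Z_e-y_v|$, this leaves an independent set $P'$ with $y(P)\le y(P')+2\Gamma+7N\eta$.

Every subset of $P'\setminus I_1$ has at least as many neighbors in $I_1$ as it has elements, since otherwise an exchange would enlarge $I_1$. These neighbors lie outside $P'$. By Hall's theorem, $P'\setminus I_1$ can be matched into $I_1\setminus P'$. Therefore
\[
y(P')\le y(I_1)+\sum_{\text{edges }uv}|y_u-y_v|\le y(I_1)+\Gamma .
\]
So the selection tests contribute at most $y(I_1)+3\Gamma+O(N\eta)$, and $3\Gamma\le21\Delta$. Adding \eqref{eq:balance}, the users in the segment get at most
\[
\Lambda(\xi)+y(I_1)+O(N\eta)\,\|\xi\|_1 .
\]
By homogeneity, this bound holds for all $\xi\ge0$. It is linear in $\xi$, and $\|\xi^*\|_1=O(N)$. Summing over the segments of any policy gives $KN+\alpha+O(N^2\eta)$, which proves \eqref{eq:opt}.
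\end{proof}

\section{Discussion}
\label{sec:discussion}

The two halves of the theory of market segmentation fare differently under persuasion. The decomposition into extremal segments survives for every quality distribution, with ladders in place of equal-revenue markets. The formula for the users' optimum does not survive, and even deciding when it applies is NP-hard. With two actions the decomposition is still enough to compute the whole feasible set to any accuracy. With three actions no approximation scheme exists unless $\mathrm{P}=\mathrm{NP}$.

Several questions remain. The program in Theorem~\ref{thm:flow} is polynomial but large, and we have not tried to optimize its size. Our hard instances use unequal stakes, and we do not know whether equal stakes make either problem easier. We also do not know whether the problem with three actions has a constant-factor approximation. Finally, we have treated the one-shot interaction only. It would be interesting to combine ladders with the reputation mechanism of \citet{AMT}.

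\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:dual}}

\begin{proof}
Consider all splittings $\mu=\mu_0+\dots+\mu_n$ into nonnegative measures, and the program
\[
\max\ \sum_{j\ge1}F_x(\theta_j)\,\mu_j(\Omega)\qquad\text{subject to}\qquad\int(\omega-\theta_j)\,d\mu_j\ge0\quad(j\ge1).
\]
Its value is $V(x)$. Indeed, grouping the signals of an experiment by the last type who buys gives a feasible splitting with the same payoff. Conversely, a feasible splitting defines an experiment with at least that payoff.

All constraints are strict if the part of $\mu$ above $\theta_n$ is divided equally among $\mu_1,\dots,\mu_n$ and the rest goes to $\mu_0$. By Lagrangian duality under Slater's condition, there are $\gamma_j\ge0$ such that $V(x)=\int p\,d\mu$, where
\[
p(m)=\max\Big\{0,\ \max_j\big[F_x(\theta_j)+\gamma_j(m-\theta_j)\big]\Big\}.
\]
This function is convex, nondecreasing and piecewise linear, and $p\ge F_x$. On $[\min\Omega,\max\Omega]$ it has the form \eqref{eq:price}, except that a kink $c$ may lie in a gap $(a,b)$ of $\Omega$. In that case write $c=\lambda a+(1-\lambda)b$, and replace $(m-c)^+$ by $\lambda(m-a)^++(1-\lambda)(m-b)^+$. This weakly raises $p$ and leaves it unchanged on $\Omega$.
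\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

\begin{proof}
Suppose that $H$ fits the ladder. Then $u_H$ is convex, affine on each $[t_{j-1},t_j]$, zero from $t_k$ on, and at most $\ub$. Since it touches $\ub$ at $c$, its left derivative at $c$ is at least that of $\ub$, which is $-\mu([c,\infty))$. This gives both conditions.

Conversely, given the conditions, let $u$ equal $\ub$ up to $c$, follow the chords on $[c,t_k]$, and vanish beyond $t_k$. Then $u$ is convex and $u\le\ub$. It equals $m_0-t$ for $t\le\min\Omega$ and $0$ for large $t$, so convexity gives $u\ge\ul$. Hence $u=u_H$ for an experiment $H$. Above $c$, the only kinks of $u$ are rungs, so $H$ fits the ladder.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\begin{proof}
By Cramer's rule, all vertices of all the polytopes $\mathcal P(c,T)$ have bit length bounded by one polynomial in the input size. We can therefore fix a polynomially bounded integer $L$ such that the positive numbers $q$ and $r$ defined below always lie in $[2^{-L},2^L]$.

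Let $\mathcal R$ be the geometric grid with ratio $1-\epsilon/2$ that starts at $2^L$ and ends just below $2^{-L}$. Let $\mathcal L$ consist of the following affine functions of $m$:
\begin{itemize}
\item $0$ and $m_0-m$;
\item $\ell_c(m)=\E_\mu[(\omega-m)\mathbf 1\{\omega\ge c\}]$, for $c\in\Omega$;
\item $q'(\theta_i+r'-m)$ and $m_0-m+q'(m-\theta_i+r')$, for $i\in[n]$ and $q',r'\in\mathcal R$.
\end{itemize}
Put $Y_i=\{\ell(\theta_i):\ell\in\mathcal L\}$. These sets can be computed in polynomial time.

Fix a vertex $y$, and let $u$ be the function built from it in the proof of Lemma~\ref{lem:local}. Consider a rung $t=t_j$ with gain $g=y_j-\ul(t)>0$. Let $\ell$ be the line through $(t,y_j)$ with slope $s_j$, so that $\ell\le u$.

If $t\ge m_0$, then $q=-s_j$ is positive, because $u$ vanishes eventually. With $r=g/q$, we have $\ell(m)=q(t+r-m)$. If $t<m_0$, then $q=1+s_j$ is positive, because $u(m)=m_0-m$ for small $m$. With $r=g/q$, we have $\ell(m)=m_0-m+q(m-t+r)$.

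In either case, round $q$ and $r$ down to $q',r'\in\mathcal R$ in the formula for $\ell$. The resulting line $\ell'\in\mathcal L$ satisfies
\[
\ell'\le\max\{\ell,\ul\}\le u,\qquad \ell'(t)-\ul(t)=q'r'\ge(1-\epsilon)g .
\]

Let $\tilde u$ be the maximum of these lines, of $\ul$, and of $\ell_c$. The line $\ell_c$ is the left tangent of $u$ at $c$. Hence $\ul\le\tilde u\le u$ and $\tilde u(c)=\ub(c)$. Put $y_j'=\tilde u(t_j)$. Then $y'_j\in Y_{i_j}$, and the required bounds on the gains hold.

It remains to check the conditions of Lemma~\ref{lem:local}. We have $y'_k=0$, since $0\le\tilde u\le u$. The slopes are nondecreasing because $\tilde u$ is convex. The last slope is nonpositive because $\tilde u\ge0$. The first is at least $-\mu([c,\infty))$ because $\tilde u\ge\ell_c$, with equality at $c$. Finally, the chords of $y'$ lie weakly below those of $y$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tests}}

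\begin{proof}
\emph{Construction.} Number the tests $g=1,\dots,d$. Let $\Omega=\{0,\dots,d\}$, with probabilities $\mu_g$ proportional to $\delta^g$. Let $\kappa$ be a sufficiently small absolute constant times $\eta^2/d$. We choose $\delta$ below.

For test $g$, put $M_j=\kappa^{-\rk(B_j)}/\gamma_j$. Then group $B_j$ has mass $M_jX_j$ in $x$, and $M_j\le7\kappa M_{j-1}$. Define
\[
\bar M_j=\frac{M_0}{1-\eta/2}+M_1+\dots+M_j,\qquad t_j=g-1+\frac{\bar M_j}{\bar M_k}.
\]
Thus $g-\frac12\le t_0<\dots<t_k=g$. Choose $\delta\le1/(4d)$ so that $8\delta\le\eta(g-t_{k-1})$ in every test. Since $\ub(g)\le4\delta\mu_g$, we get
\begin{equation}
\label{eq:tail}
2\ub(g)\le\eta\,\mu_g\,(g-t_{k-1}).
\end{equation}

Each type in $B_j$ gets one unit with threshold $t_j$. For $j<k$ its stake is
\[
\frac{W_{j+1}}{M_j\,\mu_g\,(g-t_j)} .
\]
For $j=k$ its stake is $\eta\kappa^n/(2d)$, so all such units together contribute at most $\eta$. A type that appears in fewer than two tests gets its remaining units at thresholds above $d$, and never buys them. All these numbers have polynomial bit length.

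The users' utility now has the stated form, with
\[
r_j=\frac{u_H(t_{j-1})}{\mu_g\,(g-t_{j-1})}.
\]
For $t\in[g-\frac12,g]$ we have $u_H(t)\le\ub(t)\le\mu_g(g-t)+2\ub(g)$. So \eqref{eq:tail} gives $r_j\le1+\eta$.

\emph{A tight price function.} Write $F=F_x$. Put $p(0)=0$ and $\sigma_0=0$, and let $p$ be affine on each $[g-1,g]$ with slope
\[
\sigma_g=\max\Big\{\sigma_{g-1},\ \max_j\frac{F(t_j)-p(g-1)}{t_j-(g-1)}\Big\},
\]
where the $t_j$ are the thresholds of test $g$. This is a price function for $x$.

To see that it is tight, we build an experiment, processing the qualities from $d$ downward. Suppose that $\sigma_g>0$, and let $h$ be the least index with $\sigma_h=\sigma_g$. Then $p$ is affine on $[h-1,g]$ and has a contact point $t\in[h-\frac12,h]$. Pool what remains of quality $g$ with enough of quality $h-1$ to obtain the mean $t$. This uses at most $2d$ units of quality $h-1$ per unit of quality $g$. The total demand for quality $h-1$ is therefore at most $2d\sum_{g\ge h}\mu_g\le4d\delta\mu_{h-1}\le\mu_{h-1}$, so the construction is feasible. Reveal what remains of the qualities at which $p=0$.

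Every posterior mean of this experiment is a contact point, and $p$ is affine on the range of each pool. So the experiment earns $\int p\,d\mu$, and $p$ is tight. Consequently, every best response $H$ satisfies the equality conditions in \eqref{eq:slack}.

\emph{Locating the contact points.} Fix a test $g$. Types in earlier tests have lower rank than $B_0$, so $F(g-1)\le2\kappa M_0$. Hence $\sigma_{g-1}\le2F(g-1)\le4\kappa M_0$, and $D:=p(g-1)-F(g-1)$ lies in $[0,4d\kappa M_0]$. The $j$th ratio in the definition of $\sigma_g$ equals $\bar M_k\varphi_j$, where
\[
\varphi_j=\frac{M_0X_0+\dots+M_jX_j-D}{\bar M_j}=(1-\eta/2)X_0+O(d\kappa).
\]
We used here that all readings lie in $[0,1]$. The threshold $t_j$ is a contact point if and only if $\bar M_k\varphi_j=\sigma_g$. For $l\ge j\ge1$,
\begin{equation}
\label{eq:compare}
\bar M_l(\varphi_l-\varphi_{j-1})=\sum_{i=j}^lM_i(X_i-\varphi_{j-1})=M_j\big(X_j-(1-\eta/2)X_0+O(d\kappa)\big).
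\end{equation}

In both (a) and (b) we have $X_0\ge\eta$. Then $\varphi_0\ge\eta/2-O(d\kappa)>4\kappa$, so $\sigma_g>\sigma_{g-1}$. Thus $p$ has a kink at $g-1$ and is strictly increasing from there on. In particular, every contact point above $g-1$ is a threshold.

In case (a), $X_j-(1-\eta/2)X_0\ge\eta^2/2$ for all $j\ge1$. By \eqref{eq:compare}, $\varphi_0<\dots<\varphi_k$. So there is no contact point in $(g-1,g)$, and $u_H$ is affine on $[g-1,g]$. The kink gives $u_H(g-1)=\ub(g-1)\ge\mu_g$. Since $u_H(g)\ge0$, we obtain $u_H(t)\ge\mu_g(g-t)$ on this interval. Hence $r_j\ge1$ for all $j$.

In case (b), $X_j-(1-\eta/2)X_0\le-\eta/2$. By \eqref{eq:compare}, $\varphi_l<\varphi_{j-1}$ for all $l\ge j$, so none of $t_j,\dots,t_k$ is a contact point. Hence $H$ has no mass in $(t_{j-1},g+\frac12)$. For $m\ge g+\frac12$ we have $m-t_{j-1}\le2(m-g)$. Therefore $u_H(t_{j-1})\le2u_H(g)\le2\ub(g)$, and \eqref{eq:tail} gives $r_j\le\eta$.
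\end{proof}

\subsection{Proof of Proposition~\ref{prop:ties}}

\begin{proof}
As in the proof of Theorem~\ref{thm:flow}, represent the profile by ladders whose utility vectors are vertices. Fix one such ladder $x^{c,T}$ and its vertex $y$.

For the splitting program in the proof of Lemma~\ref{lem:dual}, restricted to the types in $T$, let $Q$ be the polytope of vectors $q_j=\sum_{l\ge j}\mu_l(\Omega)$. The purchase probabilities of every experiment form a point of $Q$, and every point of $Q$ is dominated by such a vector. So, for a segment with support $T$, the purchase probabilities of the best responses are exactly the maximizers of the sender's linear objective over $Q$.

By \eqref{eq:slack}, the best responses to the ladder are exactly the fitting experiments, and these satisfy $q_j=-s_j$. The optimal face of $Q$ is therefore affinely isomorphic to $\mathcal P(c,T)$. The vertex corresponding to $y$ is the unique maximizer for suitable arbitrarily small perturbations of the masses on $T$. Every best response to such a perturbed segment has these purchase probabilities. It is thus also a best response to the ladder, and it yields the utilities $y$.

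Perturb every ladder in this way, and shrink all of them slightly so that their sum is at most $x^*$. Reveal the types of the remaining users. A revealed type gains nothing under any best response: if both $m>\theta_i$ and $m<\theta_i$ had positive probability, the sender could sell more by pooling. The resulting profile is independent of tie-breaking, and it converges to the given profile as the perturbations and the shrinkage vanish.
\end{proof}

\end{document}
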